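\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\up}{|{\uparrow}\rangle}
\newcommand{\dn}{|{\downarrow}\rangle}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}
\baselineskip 15pt

\title{\bf The Measurement Problem for Arbitrarily Close Pointer States}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bassi and Ghirardi showed that a unitarily evolving apparatus which reads a spin with error at most $\epsilon$ is left by a superposition with no definite reading, with probability at least $1-2\epsilon$. They assumed that states with different readings are almost orthogonal. We assume only that such states are at trace distance at least $\delta>0$, however small. We find the optimal bound for one spin, and we prove that for $N$ independently prepared spins the probability of no definite reading is at least $1-2\epsilon-2.1/(\delta\sqrt N)$. For an observable with $d$ outcomes, the largest probability with which an apparatus can guarantee a definite reading of nonzero Born weight is, up to universal constants, $(1+\delta\sqrt{d})^{-2}$. For almost orthogonal readings it is exactly $2/(d+1)$. We deduce how much nonlinearity, or how much prior correlation between system and apparatus, is needed to avoid these conclusions.
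\end{abstract}

\section{Introduction}

The measurement problem is usually introduced through the ideal scheme of von Neumann \cite{vn}. A microsystem in the eigenstate $|i\rangle$ of an observable drives an apparatus from a ready state $|M_0\rangle$ to a pointer state $|M_i\rangle$, and different pointer states are orthogonal. Linearity then gives
\begin{equation}
\frac{|1\rangle+|2\rangle}{\sqrt2}\otimes|M_0\rangle\;\longrightarrow\;
\frac{|1\rangle\otimes|M_1\rangle+|2\rangle\otimes|M_2\rangle}{\sqrt2},
\end{equation}
a state in which the pointer has no position.

Bassi and Ghirardi \cite{bg} freed this argument from most of its idealizations. Their apparatus starts in an unknown state, is entangled with its environment, and fails with probability at most $\epsilon$. Each reading corresponds to an arbitrary set of vectors. They proved that the equal superposition of two eigenstates leaves the pointer with no position with probability at least $1-2\epsilon$.

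One idealization remains: vectors with different readings must be {\it almost orthogonal}. A defender of unitary evolution can still maintain that a slight difference between two states is enough for them to be perceived differently. The other results known to us do not answer this objection.
\begin{enumerate}
\item The insolubility theorems \cite{ins} cover mixed apparatus states and, in the versions of Busch and Shimony and of Busch \cite{bs}, unsharp observables. In them different readings correspond to exactly orthogonal states. Bacciagaluppi's theorem \cite{bac} concerns the collapse of the measured system rather than the reading.

\item Gr\"ubl \cite{gr}, whose result is the closest to ours, extended the argument of \cite{bg} to mixed states. He requires $\Tr\sqrt\rho\sqrt{\rho'}<c<1/2$ for states with different readings. For pure states this is a squared overlap below $1/2$. We shall see that for one spin this threshold cannot be crossed without losing the bound $1-2\epsilon$.

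\item Schulman \cite{sch} proposed that definite outcomes arise from special initial states, and Stoica \cite{sto} proved that initial conditions must be restricted if outcomes are exact eigenstates. Liu \cite{liu} lets the unitary operator vary from run to run, again with exact pointer states. Mertens {\it et al.} \cite{mer} argue that linear collapse models cannot give the Born rule. These works point to correlation and nonlinearity as the ways out, and leave open how much of either is needed.
\end{enumerate}

In this paper we replace almost orthogonality by {\it any} nonzero separation. For one spin the bound of \cite{bg} then deteriorates, and Theorem 1 says by how much. Our main results show that the objection fails nevertheless. Theorem 2 recovers the bound $1-2\epsilon$ when the apparatus reads many independently prepared spins. Theorem 3 needs no reliability assumption: on an explicit family of states, no apparatus yields definite and possible readings more often than one whose pointer is stuck. Section 7 shows in what sense the bounds are optimal, and Section 8 quantifies the two ways out.

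\section{The Microscopic System}

The microsystem has a Hilbert space of finite dimension $d\ge2$, and the measured observable has the orthonormal eigenbasis $|1\rangle,\dots,|d\rangle$. We compare normalized states through their angle
\[
\angle(\psi,\phi)=\arccos|\langle\psi|\phi\rangle|,
\]
which is a metric on rays. Its sine is the trace distance between the two states. Since $|\cos a-\cos b|\le\sin|a-b|$ for $a,b\in[0,\pi/2]$, the triangle inequality gives
\begin{equation}\label{amp}
|\langle i|\phi\rangle|\;\le\;|\langle i|\psi\rangle|+\sin\angle(\psi,\phi).
\end{equation}

Two examples should be kept in mind. The first is a particle which can follow $d$ paths, each ending in a detector. The second is a row of $N$ spins. Here $d=2^N$, and the outcomes are strings $s\in\{+1,-1\}^N$, with $+1$ standing for $\up$ and $-1$ for $\dn$. For the spins we shall only need to prepare products of the states
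\[
\chi(a)=\cos a\,\up+\sin a\,\dn,\qquad 0\le a\le\pi/2.
\]

\section{The Measuring Apparatus}

Following \cite{bg,gr}, we describe the reading $i$ by the set $V_i$ of all states of the universe, pure or mixed, in which the apparatus shows $i$. No structure is imposed on these sets. A state belonging to none of them is called {\it indefinite}.\footnote{The apparatus may have further macroscopic configurations, such as the ready one, which report no outcome and count as errors. They are subject to (\ref{sep}) like the others, and we merge each of them with an arbitrary $V_i$. This preserves (\ref{sep}) and the set of indefinite states, and can only make the apparatus more accurate. Thus ``indefinite'' means ``in no macroscopic configuration at all''.} Writing $D(\rho,\rho')=\frac12\|\rho-\rho'\|_1$, we ask only that for some $\delta\in(0,1]$
\begin{equation}\label{sep}
D(\rho,\rho')\ge\delta\qquad\text{for all }\rho\in V_i,\ \rho'\in V_j,\ i\ne j.
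\end{equation}
Almost orthogonality means $\delta\approx1$. With $\delta=0.01$, two vectors of squared overlap $0.9999$ may carry different readings.

For instance, let $\{M_i\}$ be any positive operator valued measure describing the pointer. Declare the reading to be $i$ as soon as $\Tr\rho M_i\ge\Tr\rho M_j+\delta$ for all $j\ne i$, so that one position is merely favoured over the others. Then (\ref{sep}) holds, because
\[
2\delta\le\Tr[(\rho-\rho')(M_i-M_j)]\le 2D(\rho,\rho').
\]
Note also that $\delta$ need not decrease as the apparatus grows. If each of $N$ pointers satisfies (\ref{sep}), their joint readings satisfy it with the same $\delta$.

\section{The Preparation of the Apparatus}

Everything that the experimenter cannot control is collected in an index $\alpha$, which occurs with probability $p(\alpha)$. Given $\alpha$, the apparatus and the rest of the universe are in a state $\sigma_\alpha$, which may be mixed. The initial state is $|\psi\rangle\langle\psi|\otimes\sigma_\alpha$, where $\psi$ is the state of the microsystem.

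As in \cite{bg}, the distribution $p(\alpha)$ is arbitrary but does not depend on $\psi$. This assumption will be dropped in Section 8.\footnote{We take $\alpha$ to be discrete. The proofs of Theorems 1--3 treat one $\alpha$ at a time and then average, so any probability measure would do. All sets whose measure is taken are assumed to be measurable.}

\section{The Measurement Process}

The interaction produces the final state
\[
\Phi_\alpha(\psi)=U_\alpha\,\big(|\psi\rangle\langle\psi|\otimes\sigma_\alpha\big)\,U_\alpha^\dagger,
\]
where even the unitary operator may depend on $\alpha$. We set $f_\alpha(\psi)=i$ if $\Phi_\alpha(\psi)\in V_i$, and $f_\alpha(\psi)=*$ if the final state is indefinite. The trace distance between $\Phi_\alpha(\psi)$ and $\Phi_\alpha(\phi)$ equals $\sin\angle(\psi,\phi)$. Hence (\ref{sep}) implies, with $\theta=\arcsin\delta$,
\begin{equation}\label{res}
\angle(\psi,\phi)<\theta,\quad f_\alpha(\psi)\neq*,\quad f_\alpha(\phi)\ne*
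\qquad\Longrightarrow\qquad f_\alpha(\psi)=f_\alpha(\phi).
\end{equation}
We call any family $\{f_\alpha,p(\alpha)\}$ of functions on rays obeying (\ref{res}) a {\it scheme of resolution} $\theta\in(0,\pi/2]$. Three remarks fix the scope of this notion.
\begin{itemize}
\item The hypothesis of \cite{bg} is that vectors with different readings, whatever their phases, are at norm distance at least $\sqrt2-\eta$, with $\eta\ll1$. It gives (\ref{res}) with $\theta$ close to $\pi/2$. The hypothesis of \cite{gr} gives $\theta>\pi/4$, since $\Tr\sqrt{\Phi_\alpha(\psi)}\sqrt{\Phi_\alpha(\phi)}=|\langle\psi|\phi\rangle|^2$.

\item Linearity is more than we need. Suppose that arbitrary maps $\Phi_\alpha$ satisfy, for some $L\ge1$,
\begin{equation}\label{lip}
D\big(\Phi_\alpha(\psi),\Phi_\alpha(\phi)\big)\le L\,\sin\angle(\psi,\phi).
\end{equation}
Then (\ref{res}) holds with $\sin\theta=\delta/L$. Every quantum channel has $L=1$.

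\item Every scheme comes from a unitary model with $\delta=\sin\theta$. Take orthonormal apparatus states $|\alpha,\text{ready}\rangle$ and $|\alpha,\text{done}\rangle$, and let $U$ exchange ``ready'' with ``done''. Let $V_i$ consist of the states $\psi\otimes|\alpha,\text{done}\rangle$ with $f_\alpha(\psi)=i$. Then (\ref{sep}) follows from (\ref{res}). Such models are artificial, but they satisfy the hypotheses and so limit what can be deduced from them.
\end{itemize}

Let $P(i|\psi)$ be the probability that $f_\alpha(\psi)=i$. We call the reading $i$ {\it admissible} for $\psi$ if $\langle i|\psi\rangle\ne0$. In the example of the paths, this says that the detector which fires is not behind a blocked path. We put
\[
Q(\psi)=1-\sum_iP(i|\psi),\qquad\qquad
G(\psi)=\sum_{i:\ \langle i|\psi\rangle\ne0}P(i|\psi).
\]
Thus $Q$ is the probability of an indefinite final state, and $G$ is the probability of a definite and admissible reading. Experience requires $Q=0$ and, for a good instrument, $G\approx1$.

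For spins we also need a notion of reliability. For one spin we use that of \cite{bg}:
\begin{equation}\label{rel1}
P(+1|{\uparrow})\ge1-\epsilon,\qquad\qquad P(-1|{\downarrow})\ge1-\epsilon.
\end{equation}
For $N$ spins we ask that, for every $l$ and every product state whose $l$-th factor is $\up$ or $\dn$,
\begin{equation}\label{relN}
\text{Prob}\,(\text{the reading is definite and its $l$-th entry is wrong})\le\epsilon.
\end{equation}
This bounds the error {\it per spin}, and an indefinite state is not counted as an error. The errors may be correlated in any way, and each entry of the reading may depend on all the spins. Any $\epsilon\in[0,1/2]$ is allowed.

\section{Proof of the Theorems}

Throughout this section we consider a scheme of resolution $\theta$. The standing assumptions are therefore two:
\begin{enumerate}
\item the distribution of $\alpha$ does not depend on the state of the microsystem;
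\item for a given $\alpha$, two states at an angle smaller than $\theta$ do not produce different definite readings.
\end{enumerate}
We start from one spin, where it is enough to iterate the argument of \cite{bg}.

\medskip\noindent{\bf Theorem 1.} {\it Let $k=\lfloor\pi/(2\theta)\rfloor$ and $a_j=j\pi/(2k+2)$. If (\ref{rel1}) holds, then for some $j\in\{1,\dots,k\}$}
\begin{equation}\label{t1}
Q(\chi(a_j))\;\ge\;\frac{1-2\epsilon}{k}.
\end{equation}

\noindent{\it Proof.} With probability at least $1-2\epsilon$, the function $f_\alpha$ reads both $\chi(a_0)=\up$ and $\chi(a_{k+1})=\dn$ correctly. Consecutive states $\chi(a_j)$ are at an angle smaller than $\theta$. If all of them gave definite readings, these readings would coincide by (\ref{res}). So for each such $\alpha$ one of the $k$ intermediate states gives $*$, and $\sum_{j=1}^kQ(\chi(a_j))\ge1-2\epsilon$. \hfill$\Box$

\medskip
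For $\theta>\pi/4$ we have $k=1$, and we recover the conclusions of \cite{bg,gr} for the equal superposition. For small $\theta$ the bound is of order $\theta$, and we shall see that it is attained. With one spin, then, closely spaced readings can make indefinite states rare. With many spins they cannot.

Prepare $N$ spins independently as follows. Each is in $\up$ with probability $1/4$, in $\dn$ with probability $1/4$, and otherwise in $\chi(a)$ with $a$ uniform in $[0,\pi/2]$.

\medskip\noindent{\bf Theorem 2.} {\it If (\ref{relN}) holds, the average $\overline Q$ of $Q$ over these product states satisfies}
\begin{equation}\label{t2}
\overline Q\;\ge\;1-2\epsilon-\frac{1+\pi}{2\sqrt N\,\sin\theta}.
\end{equation}

The idea is to deform slightly the region of preparations which leads to each reading. The regions are separated, so their images stay disjoint. The deformation expands volume wherever the reading is mostly right, and there is little room for such an expansion.\footnote{For a volume argument in a related problem on colourings of the cube, see \cite{vw}.}

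\medskip\noindent{\it Proof.} For $t\in[-1,1]$ put
\[
\big(a(t),\tau(t)\big)=
\begin{cases}
(0,\,+1) & t>1/2,\\
\big(\frac\pi4(1-2t),\,0\big) & |t|\le1/2,\\
(\frac\pi2,\,-1) & t<-1/2.
\end{cases}
\]
Our ensemble is $\psi_x=\bigotimes_l\chi(a(x_l))$, with $x$ uniform in the cube $[-1,1]^N$. When $\tau(x_l)\neq0$, the $l$-th spin is in the eigenstate labelled by $\tau(x_l)$. Let
\[
g(t)=\min\{\tfrac12,\,1-|t|\},\qquad\qquad
\beta=\frac{2\sin\theta}{\pi\sqrt N}<1,
\]
so that $g'=-\tau$ almost everywhere. For each string $s$ define a map $T_s$ by
\[
(T_sx)_l=x_l-\beta s_l\,g(x_l).
\]
In each coordinate this map is increasing, is piecewise affine and fixes $\pm1$. It is therefore a bijection of the cube, with Jacobian
\[
J_s(x)=\prod_{l=1}^N\big(1+\beta s_l\tau(x_l)\big).
\]

Fix $\alpha$ and let $A_s=\{x: f_\alpha(\psi_x)=s\}$. We claim that the sets $T_s(A_s)$ are pairwise disjoint. Suppose that $T_sx=T_{s'}x'$ with $x\in A_s$ and $x'\in A_{s'}$. Each map moves a coordinate by at most $\beta/2$. Hence $|x_l-x'_l|\le\beta$ and $|a(x_l)-a(x'_l)|\le\pi\beta/2$, which gives
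\[
\sin^2\angle(\psi_x,\psi_{x'})=1-\prod_l\cos^2\big(a(x_l)-a(x_l')\big)
\le N\sin^2\frac{\pi\beta}2<\sin^2\theta.
\]
By (\ref{res}) we get $s=s'$, as claimed. The volumes of the images thus add up to at most that of the cube:
\begin{equation}\label{vol}
2^{-N}\sum_s\int_{A_s}J_s(x)\,dx\;\le\;1.
\end{equation}

Let $R$ be the number of spins with $\tau(x_l)\ne0$. For $x\in A_s$, let $C$ of them be read correctly and $E=R-C$ wrongly. Then
\[
J_s(x)=(1+\beta)^C(1-\beta)^E=(1-\beta^2)^{R/2}\,e^{b(C-E)},
\qquad b=\tfrac12\ln\frac{1+\beta}{1-\beta}\ge\beta.
\]
We have $(1-\beta^2)^{R/2}\ge(1-N\beta^2)^{1/2}\ge(1-4/\pi^2)^{1/2}>3/4$. Since $e^y\ge ey$ and $3e/4>2$, it follows that
\begin{equation}\label{jac}
J_s(x)\ge2\beta\,(C-E)
\end{equation}
when $C\ge E$. When $C<E$ this inequality is trivial.

Let $Y$ equal $1$ if the reading is definite and $0$ otherwise, and let $\langle\cdot\rangle$ denote the average over $x$ and $\alpha$. We have three estimates:
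\[
\langle Y(C-E)\rangle\le\frac1{2\beta},\qquad
\langle YE\rangle\le\frac{\epsilon N}2,\qquad
\Big\langle Y\Big(\frac N2-R\Big)\Big\rangle\le\frac{\sqrt N}4.
\]
The first follows from (\ref{vol}) and (\ref{jac}). The second follows from (\ref{relN}), because each spin is in an eigenstate with probability $1/2$. For the third, $R$ is binomial with mean $N/2$ and variance $N/4$, so the positive part of $N/2-R$ has mean $\frac12\langle|R-N/2|\rangle\le\sqrt N/4$. Using $N/2=(C-E)+2E+(N/2-R)$, we obtain
\[
\frac N2\,\langle Y\rangle\;\le\;\frac{\pi\sqrt N}{4\sin\theta}+\epsilon N+\frac{\sqrt N}4.
\]
Since $\langle Y\rangle=1-\overline Q$ and $\sin\theta\le1$, this proves (\ref{t2}). \hfill$\Box$

\medskip
The constant of Bassi and Ghirardi therefore survives for every nonzero separation, and no entangled preparation is required. If general superpositions are available, we can drop the reliability assumption and handle much smaller separations. Define
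\begin{equation}\label{mn}
m=\Big\lfloor\frac1{1-\cos\theta}\Big\rfloor+1,\qquad\quad
n=\min\Big\{m,\ \Big\lfloor\frac{\sqrt{2d}}{\sin\theta}\Big\rfloor+1\Big\}.
\end{equation}
Let $X_n$ be the set of vectors of $d$ nonnegative integers with sum $n$. To each $x\in X_n$ we associate the test state
\[
\psi_x=\sum_i\sqrt{\frac{x_i}n}\;|i\rangle\quad\text{if }n=m,\qquad\qquad
\psi_x=\sum_i\frac{x_i}{\|x\|}\,|i\rangle\quad\text{if }n<m,
\]
where $\|x\|$ is the Euclidean norm.

\medskip\noindent{\bf Theorem 3.} {\it For every $\alpha$, the fraction of test states which receive a definite and admissible reading is at most $n/(n+d-1)$. Hence the average of $G$ over the test states satisfies}
\begin{equation}\label{t3}
\overline G\;\le\;\frac n{n+d-1}.
\end{equation}

\noindent{\it Proof.} We adapt an injection used by Mirzakhani and Vondr\'ak \cite{mv} to count monochromatic cells in Sperner labellings. Let $e_i$ be the $i$-th unit vector. We first show that if $y\in X_{n-1}$, $x=y+e_i$ and $x'=y+e_j$, then $\angle(\psi_x,\psi_{x'})<\theta$. If $n=m$,
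\[
\langle\psi_x|\psi_{x'}\rangle=\frac1n\sum_l\sqrt{x_lx'_l}\ge\frac1n\sum_ly_l=1-\frac1n>\cos\theta.
\]
If $n<m$, we use $\|x\|\ge n/\sqrt d$ to get
\[
\sin\angle(\psi_x,\psi_{x'})\le\frac{\|x-x'\|}{\|x\|}\le\frac{\sqrt{2d}}n<\sin\theta.
\]

Now fix $\alpha$. If $\psi_x$ receives the admissible reading $i$, then $x_i\ge1$, and we send $x$ to $x-e_i\in X_{n-1}$. Suppose that $x$ and $x'$, with readings $i$ and $j$, have the same image. By what we have just shown and by (\ref{res}), $i=j$, and so $x=x'$. The map is thus injective, and the fraction in question is at most
\[
\frac{|X_{n-1}|}{|X_n|}=\binom{n+d-2}{d-1}\Big/\binom{n+d-1}{d-1}=\frac n{n+d-1}.
\]
Averaging over $\alpha$ gives (\ref{t3}). \hfill$\Box$

\medskip
A pointer stuck at position $1$ is admissible precisely when $x_1\ge1$, so it attains (\ref{t3}). No apparatus does better on these states, while the Born rule predicts $G=1$. If inadmissible readings occur with probability at most $\epsilon$ on the test states, then
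\[
\overline Q\;\ge\;1-\epsilon-\frac n{n+d-1}.
\]
For example, $\delta=0.01$ gives $m=20000$. With thirty spins, whose test states are in general entangled, the last term is then below $2\times10^{-5}$.

\section{The Optimality of the Bounds}

Let $W(\theta,d)$ be the supremum of $\inf_\psi G(\psi)$ over all schemes of resolution $\theta$. By the third remark of Section 5, it is the best probability of a definite and admissible reading that a unitary model with $\delta=\sin\theta$ can guarantee. Put
\[
z=\sqrt{d-1}\,\sin\theta.
\]

\noindent{\bf Theorem 4.}
{\it
\begin{itemize}
\item[(a)] For one spin, some scheme of resolution $\theta$ obeys (\ref{rel1}) and has $Q(\psi)\le(1-2\epsilon)/k$ for all $\psi$.
\item[(b)] For $N$ spins, some scheme of resolution $\pi/2$ obeys (\ref{relN}) and has $Q(\psi)\le1-2\epsilon$ for all $\psi$.
\item[(c)] For $N$ spins, $\theta<\pi/2$ and $0<\kappa<\exp(-\sqrt{8N}\tan\theta)$, some scheme of resolution $\theta$ has $P(s|\psi)=\kappa|\langle s|\psi\rangle|^2$ for all product states.
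\item[(d)] For all $\theta$ and $d$,
\[
(1+z)^{-2}\;\le\;W(\theta,d)\;\le\;(1+z/7)^{-2}.
\]
\item[(e)] With $m$ as in (\ref{mn}),
\[
\frac m{d+e(m-1)^2}\;\le\;W(\theta,d)\;\le\;\frac m{d+m-1}.
\]
For $\theta>\pi/3$ one has exactly $W(\theta,d)=2/(d+1)$.
\end{itemize}}

Thus Theorem 1 is optimal, and so is the constant $1-2\epsilon$ of Theorem 2. By (c), the number of spins in that theorem must be at least of order $\theta^{-2}$ if only product states are used. By (d), with arbitrary states the threshold is $\theta\sim d^{-1/2}$: $W$ is close to $1$ well below it and close to $0$ well above it. By (e), $W\sim m/d$ for fixed $\theta$ and large $d$, so Theorem 3 is asymptotically exact.

Parts (c) and (d) rest on a race between exponential clocks. Such a race reproduces the Born rule in the hidden variable models of \cite{ws}, and is used for partitioning a simplex in \cite{bns}. Here the winner must lead by a margin.\footnote{The scale $\sqrt N$ in part (c) is the one found for noise-resistant rounding in \cite{korw}.} Write $w_i(\psi)=|\langle i|\psi\rangle|^2$.

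\medskip\noindent{\bf Lemma.} {\it Let $\mathcal S$ be a set of states, and let $q_1,\dots,q_d$ be positive functions on it such that $w_i(\phi)\le q_i(\psi)$ whenever $\psi,\phi\in\mathcal S$ and $\angle(\psi,\phi)<\theta$. Suppose that $w_i+\sum_{j\ne i}q_j\le Z$ on $\mathcal S$ for every $i$. Then for $0<\kappa<1/Z$ some scheme of resolution $\theta$ has $P(i|\psi)=\kappa\,w_i(\psi)$ on $\mathcal S$.}

\medskip\noindent{\it Proof.} Let $r=1/(\kappa Z)>1$, and let $\xi_1,\dots,\xi_d$ be independent exponential variables of mean $1$. To keep $\alpha$ discrete, round $\xi_i$ up to an integer power $t_i$ of $r$, so that $\xi_i\le t_i<r\xi_i$. Say that $i$ {\it wins} at $\psi\in\mathcal S$ if $w_i(\psi)/t_i>q_j(\psi)/t_j$ for all $j\ne i$. If $i$ won at $\psi$ and $j\ne i$ won at $\phi$, with $\angle(\psi,\phi)<\theta$, we would have
\[
\frac{w_i(\psi)}{t_i}>\frac{q_j(\psi)}{t_j}\ge\frac{w_j(\phi)}{t_j}>\frac{q_i(\phi)}{t_i}\ge\frac{w_i(\psi)}{t_i},
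\]
which is absurd. So there is at most one winner at each state, and the winners obey (\ref{res}).

If $w_i=0$, then $i$ never wins. Otherwise it wins whenever $r\xi_i/w_i<\xi_j/q_j$ for all $j\neq i$. This event has probability
\[
\frac{w_i}{w_i+r\sum_{j\ne i}q_j}\;\ge\;\frac{w_i}{rZ}=\kappa w_i.
\]
To remove the excess, write $\kappa w_i/\text{Prob}(i\text{ wins})=\sum_{h\ge1}c_h2^{-h}$, with digits $c_h\in\{0,1\}$ depending on $i$ and $\psi$. Draw an independent integer $h\ge1$ with probability $2^{-h}$, and take $\alpha=(t_1,\dots,t_d,h)$. Set $f_\alpha(\psi)=i$ if $i$ wins at $\psi$ and $c_h=1$, and $f_\alpha(\psi)=*$ in all other cases. \hfill$\Box$

\medskip\noindent{\it Proof of Theorem 4.} (a) Use each of the two constant readings with probability $\epsilon$. Otherwise choose $j\in\{1,\dots,k\}$ uniformly. Read $+1$ if $\angle(\psi,{\uparrow})\le(j-1)\theta$, read $-1$ if $\angle(\psi,{\uparrow})\ge j\theta$, and give $*$ in between. The triangle inequality gives (\ref{res}), and $k\theta\le\pi/2$ gives (\ref{rel1}). Each $\psi$ falls in at most one of the $k$ gaps.

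\smallskip
(b) With probability $2\epsilon$, show a uniformly random string whatever the input. Otherwise read the $2^N$ eigenstates correctly and give $*$ on all other states.

\smallskip
(c) Let $\psi=\bigotimes\psi_l$ and $\phi=\bigotimes\phi_l$ be at an angle smaller than $\theta$, and let $u_l=\sin\angle(\psi_l,\phi_l)$. From $\prod(1-u_l^2)>\cos^2\theta$ we get $\sum u_l^2\le-\ln\cos^2\theta\le\tan^2\theta$. For any $\gamma>0$, (\ref{amp}) and the Cauchy--Schwarz inequality give
\[
|\langle s_l|\phi_l\rangle|^2\le\big(|\langle s_l|\psi_l\rangle|+u_l\big)^2
\le\big(|\langle s_l|\psi_l\rangle|^2+\gamma\big)\big(1+u_l^2/\gamma\big).
\]
We may therefore take $q_s(\psi)=e^{\tan^2\theta/\gamma}\prod_l\big(|\langle s_l|\psi_l\rangle|^2+\gamma\big)$. With $\gamma=\tan\theta/\sqrt{2N}$,
\[
\sum_sq_s=e^{\tan^2\theta/\gamma}(1+2\gamma)^N\le\exp(\sqrt{8N}\tan\theta).
\]
Since $w_s\le q_s$, the Lemma applies to the product states with this value of $Z$.

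\smallskip
(d) By (\ref{amp}), the Lemma applies to all states with $q_j=(\sqrt{w_j}+\sin\theta)^2$. Since $\sum_{j\ne i}\sqrt{w_j}\le\sqrt{d-1}$, we may take $Z=(1+z)^2$. This gives the lower bound.

For the upper bound, (\ref{mn}) implies
\[
n\le\frac{\sin^2\theta+1+\cos\theta}{\sin^2\theta}\le\frac9{4\sin^2\theta},
\qquad\quad
n\le\frac{\sqrt{2d}+1}{\sin\theta}\le\frac{3\sqrt{d-1}}{\sin\theta}.
\]
Therefore
\begin{equation}\label{odds}
\frac{n+d-1}n\;\ge\;1+\max\Big\{\frac z3,\frac{4z^2}9\Big\}
\;\ge\;1+\frac67\cdot\frac z3+\frac17\cdot\frac{4z^2}9\;\ge\;\Big(1+\frac z7\Big)^2,
\end{equation}
and Theorem 3 concludes.

\smallskip
(e) The upper bound follows from Theorem 3, since $n\le m$. For the lower bound put $\nu=1/(m-1)$, so that $1-\nu\le\cos\theta$. We mix two rules. The first shows a uniformly random outcome whatever the input. The second draws a set $B$ containing each outcome independently with probability $\nu$. It reads $i$ if $i$ is the only admissible outcome in $B$ and $w_i(\psi)\ge\nu$, and it gives $*$ otherwise.

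The second rule obeys (\ref{res}). Indeed, if $\psi$ and $\phi$ are read as $i$ and $j\neq i$, then $\langle j|\psi\rangle=\langle i|\phi\rangle=0$, and so
\[
|\langle\psi|\phi\rangle|\le\sqrt{(1-w_i(\psi))(1-w_j(\phi))}\le1-\nu\le\cos\theta.
\]
A state with at most $m-1$ admissible outcomes has some $w_i\ge\nu$. The second rule gives it an admissible reading with probability at least $c=\nu(1-\nu)^{m-2}\ge\nu/e$, where $c=1$ if $m=2$.

Use the first rule with probability $\lambda=d/(d+(m-1)/c)$. A state with at least $m$ admissible outcomes has $G\ge\lambda m/d$. Any other state has $G\ge\lambda/d+(1-\lambda)c=\lambda m/d$. Hence $W\ge m/(d+(m-1)/c)$, which implies the stated bound. For $\theta>\pi/3$ we have $m=2$ and $c=1$, so this lower bound and the upper bound both equal $2/(d+1)$. \hfill$\Box$

\section{The Cost of Definite Outcomes}

As long as the quantum state determines the reading and (\ref{sep}) holds, the two assumptions of Section 6 leave two ways out. Theorem 3 shows how far each must be pushed.

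The first is to make the evolution nonlinear, as in dynamical reduction models \cite{grw}. The index $\alpha$ may then include the realization of a noise, provided that its law does not depend on $\psi$.

\medskip\noindent{\bf Corollary 1.} {\it Suppose that (\ref{sep}) and (\ref{lip}) hold, and that $G(\psi)\ge1-\epsilon$ for all $\psi$, where $0<\epsilon\le1/2$. Then
\[
L\;\ge\;\frac{(1-\epsilon)\,\delta\sqrt{d-1}}{3\epsilon}.
\]
These requirements can be met with $L=\max\{1,\,4\delta\sqrt{d-1}/\epsilon\}$.}

\medskip\noindent{\it Proof.} Here $z=\delta\sqrt{d-1}/L$. Theorem 3 and (\ref{odds}) give $1/(1-\epsilon)\ge1+z/3$, which is the lower bound.

Conversely, take $\sin\theta=\epsilon/(2\sqrt{d-1})$. Since $(1+\epsilon/2)^{-2}>1-\epsilon$, Theorem 4(d) provides a scheme of resolution $\theta$ with $G\ge1-\epsilon$. For each $\alpha$, let $\Delta_i(\psi)$ be the trace distance from $\psi$ to the set $f_\alpha^{-1}(i)$, taken to be infinite if the set is empty. Put $v_i=\max\{0,1-2\Delta_i/\sin\theta\}$. By (\ref{res}), at most one $v_i$ is nonzero at each $\psi$. With mutually orthogonal pure states $\rho_0,\dots,\rho_d$, define
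\[
\Phi_\alpha(\psi)=\rho_0+\delta\sum_iv_i(\psi)(\rho_i-\rho_0),\qquad\quad
V_i=\{(1-\delta)\rho_0+\delta\rho_i\}.
\]
Then (\ref{sep}) holds, and $f_\alpha(\psi)=i$ implies $\Phi_\alpha(\psi)\in V_i$. The trace distance between two outputs is $\delta\max_i|v_i(\psi)-v_i(\phi)|$, which is at most $(2\delta/\sin\theta)\sin\angle(\psi,\phi)$. \hfill$\Box$

\medskip
Breaking linearity is therefore not enough. To read $N$ spins in arbitrary states at fixed $\delta$, the evolution must stretch some distances by a factor of order $2^{N/2}/\epsilon$.

The second way out keeps unitarity and replaces $p(\alpha)$ by a distribution $p(\alpha|\psi)$, in the spirit of \cite{sch,sto}. Let $I$ be the mutual information, in bits, between $\alpha$ and a uniformly chosen test state of Theorem 3, and let $H$ be the binary entropy.

\medskip\noindent{\bf Corollary 2.} {\it If every $f_\alpha$ obeys (\ref{res}), then
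\[
I\;\ge\;2\,\overline G\,\log_2(1+z/7)-H(\overline G).
\]
Conversely, for any $I_0>2\log_2(1+z)$ there is such a model with $I\le I_0$ in which readings are always definite and follow the Born rule exactly.}

\medskip\noindent{\it Proof.} Consider the event that the reading is definite and admissible. Under the joint law of the test state and $\alpha$ its probability is $\overline G$. Under the product of the marginals its probability is some $G_0\le(1+z/7)^{-2}$, by Theorem 3 and (\ref{odds}). Relative entropy does not increase under coarse graining, so
\[
I\ge\overline G\log_2\frac{\overline G}{G_0}+(1-\overline G)\log_2\frac{1-\overline G}{1-G_0}
\ge\overline G\log_2\frac1{G_0}-H(\overline G).
\]

For the converse, take the scheme given by the Lemma in the proof of Theorem 4(d), with $\kappa=2^{-I_0}$. Put $p(\alpha|\psi)=p(\alpha)/\kappa$ if $f_\alpha(\psi)\ne*$, and $p(\alpha|\psi)=0$ otherwise. The reading is then $i$ with probability $w_i(\psi)$. For every $\psi$, the relative entropy of $p(\cdot|\psi)$ with respect to $p$ equals $I_0$, and $I$ is at most the average of these relative entropies. \hfill$\Box$

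\medskip
For $\overline G=1$ the two bounds differ by less than six bits. At fixed $\delta$, an apparatus which always reads $N$ spins definitely and admissibly must hold $N-O(1)$ bits about their preparation before it interacts with them. This is essentially the length of its whole report.

Two limitations should be stated. We have found $W$ exactly for $\theta>\pi/3$, which includes the setting of \cite{bg}, and asymptotically for every fixed $\theta$, but elsewhere only up to constants. Moreover, like \cite{bg}, we assume that the quantum state determines a single reading. Theories with additional variables or with many outcomes are not affected, nor is the non-realist position of \cite{de}. Under that assumption, the measurement problem does not depend on pointer states being almost orthogonal. It arises as soon as their separation is large compared with $N^{-1/2}$ for product states of $N$ spins, or with $d^{-1/2}$ for general states, and neither scale can be lowered.

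\end{document}
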